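\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vo}{\varpi}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\dA}{d_{\mathrm{A}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\xs}{x_\star}
\newcommand{\ys}{y_\star}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
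\numberwithin{equation}{section}

\title[Green kernel asymptotics: an elementary proof]{An elementary
proof of the semi-classical Green kernel asymptotics for the Dirac
operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Matte and Warmt, which provides
a complete semi-classical expansion, with explicit leading term, of the
Green kernel of a Dirac operator at two points that are not cut points
of each other in the Agmon metric. We integrate a real Gaussian ansatz
over a time variable, control the error by a single weighted estimate,
and apply Laplace's method in one variable. The proof treats all
dimensions at once, uses no microlocal analysis, and needs no global
bounds on the derivatives of the potential.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $d\in\NN$ and let $\alpha_0,\ldots,\alpha_d$ be hermitian
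$(d_*\times d_*)$-matrices with
\begin{equation}\label{Clifford}
\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}\,\id,
\qquad j,k=0,\ldots,d.
\end{equation}
Writing $\valpha=(\alpha_1,\ldots,\alpha_d)$, we consider the Dirac
operator
\[
D_{h,V}:=-ih\,\valpha\cdot\nabla+\alpha_0+V,\qquad h\in(0,1],
\]
in $L^2(\RR^d,\CC^{d_*})$, with domain $H^1(\RR^d,\CC^{d_*})$, for
potentials of the following kind.

\begin{hypothesis}\label{hyp-V}
The function $V:\RR^d\to\RR$ is smooth and takes its values in
$[-1+\delta,-\delta]$, for some $\delta>0$.
\end{hypothesis}

\noindent
Since $D_{h,0}^2=1-h^2\Delta$, we have $\|D_{h,0}^{-1}\|\le1$, so the
self-adjoint operator $D_{h,V}$ has a bounded inverse. The distribution
kernel of the inverse satisfies
$D_{h,V}^{-1}(x,y)^*=D_{h,V}^{-1}(y,x)$. Off the diagonal it is
annihilated in the variable $x$ by $D_{h,-V}D_{h,V}$, which is
$-h^2\Delta$ plus a smooth matrix. Adding the corresponding equation
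in $y$ we obtain a system with principal part $\Delta_x+\Delta_y$.
Hence the kernel is smooth for $x\ne y$.

Its decay is governed by the Agmon metric
\[
G(x):=n(x)^2\,\id_d,\qquad n:=(1-V^2)^{1/2},
\]
whose distance function and exponential maps we denote by $\dA$ and
$\exp_y$. As $\delta\le n^2\le1$, we have
$\delta^{1/2}|x-y|\le\dA(x,y)\le|x-y|$, and $G$ is complete.

\begin{hypothesis}\label{hyp-geo}
The points $\xs\ne\ys$ are joined by only one minimizing geodesic of
$G$, up to parametrization, and they are not conjugate along it.
\end{hypothesis}

\noindent
By the Maupertuis--Jacobi principle this geodesic is traced out by a
zero energy trajectory $(\gamma,\vo):[0,\tau]\to\RR^{2d}$ of the
Hamilton function $H(x,p):=-\sqrt{1-|p|^2}-V(x)$, with $\gamma(0)=\ys$
and $\gamma(\tau)=\xs$. Explicitly,
\begin{equation}\label{Ham}
\dot\gamma=-\frac{\vo}{V(\gamma)},\qquad
\dot\vo=\nabla V(\gamma),\qquad|\vo|=n(\gamma).
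\end{equation}
We define unitary matrices $U(s)$, $s\in[0,\tau]$, by
\begin{equation}\label{def-U}
\dot U=BU,\qquad U(0)=\id,\qquad
B:=-\frac{i\valpha\cdot\nabla V(\gamma)}{2V(\gamma)},
\end{equation}
and we introduce the projections
\[
\Lambda^+(ip):=\frac12\Big(\id+
\frac{i\valpha\cdot p+\alpha_0}{\sqrt{1-|p|^2}}\Big),
\qquad p\in\RR^d,\;|p|<1.
\]
The purpose of this article is to give a simple proof of the following
result of Matte and Warmt \cite[Theorems~1.3 and~1.5]{MW}.

\begin{theorem}\label{mainthm}
Let $d\ge1$ and assume Hypotheses~\ref{hyp-V} and~\ref{hyp-geo}. There
are matrices $M_0,M_1,\ldots$, independent of $h$, such that, for every
$m\in\NN$ and as $h\searrow0$,
\begin{align}
D_{h,V}^{-1}(\xs,\ys)&=\frac1{h^d}\cdot
\frac{(1-V^2(\xs))^{\frac{d-2}4}(1-V^2(\ys))^{\frac{d-2}4}}
{\det\big[\exp_{\ys}'(\exp_{\ys}^{-1}(\xs))\big]^{1/2}}\cdot
\frac{e^{-\dA(\xs,\ys)/h}}{\big(2\pi\dA(\xs,\ys)/h\big)^{\frac{d-1}2}}
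\nonumber\\
&\qquad\cdot\Big(\sum_{j=0}^{m-1}h^jM_j+\bigO(h^m)\Big).\label{asymp}
\end{align}
The leading coefficient is
\begin{equation}\label{def-M0}
M_0=U(\tau)\,(-V(\ys))\,\Lambda^+(i\vo(0)).
\end{equation}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-kernel} and~\ref{prop-Laplace} below,
with $N=m+d+1$.
\end{proof}

\begin{remark}
(i) Our conventions are those of \cite[Section~6]{MW}: both $\gamma$
and $\exp_{\ys}^{-1}(\xs)$ refer to the minimizing geodesic, and the
determinant is taken in positively oriented $G$-orthonormal bases at
$\ys$ and $\xs$. In \cite{MW} all derivatives of $V$ are in addition
assumed to be bounded.

\smallskip\noindent
(ii) For $d=1$, the map $x\mapsto\int_0^xn$ is an isometry of $(\RR,G)$
onto the Euclidean line. Thus Hypothesis~\ref{hyp-geo} holds for any
two distinct points, the determinant equals $1$, and
$\dA(x,y)=|\int_y^xn|$. Moreover,
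$U(\tau)=\cos(\vartheta)\id-i\sin(\vartheta)\alpha_1$ with
$\vartheta=\int_0^\tau V'(\gamma)/(2V(\gamma))\,ds$. This turns
\eqref{asymp} into the formula of \cite[Theorem~1.5]{MW}.
\hfill$\Diamond$
\end{remark}

\begin{example}
Let $d=3$ and let $V$ be constant. Applying $D_{h,-V}$ to the Yukawa
potential we find
\[
D_{h,V}^{-1}(x,y)=\frac{e^{-n|x-y|/h}}{4\pi h^2|x-y|}
\Big(i\lambda\,\valpha\cdot\frac{x-y}{|x-y|}+\alpha_0-V\Big),
\qquad\lambda:=n+\frac h{|x-y|},
\]
in accordance with \eqref{asymp}. This matrix is invertible, because
$1-\lambda^2\ne V^2$, whereas $M_0$ is not. The notation
$(1+\bigO(h))M_0$ of \cite{MW} must therefore be read as
$M_0+\bigO(h)$, which is how we have written it.
\hfill$\Diamond$
\end{example}

\noindent
The only earlier proof of Theorem~\ref{mainthm} that we know of is the
one in \cite{MW}; see also the thesis \cite{Warmt} on the same subject.
Building on \cite{Matte}, it conjugates $D_{h,V}$ with a specially
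constructed smooth weight and inverts the resulting non-elliptic
operator by Fourier integral operators with complex phase. This
requires almost analytic extensions, approximate solutions of complex
Hamilton--Jacobi and transport equations, a complex stationary phase
expansion in $d+1$ variables, and the evaluation of its Hessian. None
of these steps occurs below. Our phase is real and explicit, the
transport equations are solved exactly, and the determinant in
\eqref{asymp} enters as the volume density in normal coordinates.

The ideas that we combine are classical. Writing a Dirac Green function
as a proper time integral for a second order operator goes back to Fock
and Schwinger \cite{Fock,Schwinger}; see \cite{Krachkov} for a recent
use in physics. Short wave expansions for a point source in the manner
of Hadamard are due to Babich \cite{Babich}. Our Gaussian ansatz is
that of Minakshisundaram and Pleijel \cite{MP}, in the semi-classical
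form with time-dependent coefficients used by B\"ar and Pf\"affle. In
particular, Lemma~\ref{le-transport} is a variant of
\cite[Lemma~3.1]{BP}. The remainders in \cite{BP} are only bounded by
powers of the semi-classical parameter, which is not enough for an
exponentially small kernel. We estimate ours by exponential
conjugation, after Combes and Thomas \cite{CT} and Agmon \cite{Agmon},
in the way Helffer and Sj\"ostrand \cite{HS} compare WKB solutions with
eigenfunctions along minimizing geodesics. Agmon estimates for
semi-classical Dirac operators appear in \cite{Wang}. No result of these
papers is assumed. Apart from calculus we use the Gau{\ss} lemma, the
textbook description of the cut locus, local elliptic regularity,
Young's inequality, and Laplace's method.

The article is organized as follows. In Section~\ref{sec-weight} we
show that $D_{h,V}^{-1}$ damps a source at $x$ by the factor
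$e^{-\dA(\xs,x)/h}$ on its way to $\xs$, up to a fixed power of $h$.
In Section~\ref{sec-transport} we solve, to any order in $h$, a heat
equation associated with $D_{h,V}D_{h,-V}$. Its time integral yields an
approximate fundamental solution with pole $\ys$, which we compare with
the true one in Section~\ref{sec-parametrix} and expand in
Section~\ref{sec-asymp}. Both hypotheses are in force throughout,
$C$ denotes constants independent of $h$, and
\[
r(x):=\dA(x,\ys),\qquad\ell:=r(\xs).
\]

\section{A weighted estimate for $D_{h,V}^{-1}$}\label{sec-weight}

\noindent
The following proposition is the only global information on
$D_{h,V}^{-1}$ that we need. It applies to matrix-valued functions
column by column.

\begin{proposition}\label{prop-Agmon}
Let $K\subset\RR^d$ be compact. There is a constant $C$ such that, for
all $h\in(0,1]$ and all bounded measurable $f:\RR^d\to\CC^{d_*}$
vanishing outside $K$, the function $u:=D_{h,V}^{-1}f$ is continuous and
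\[
|u(\xs)|\le C\,h^{-1-d/2}\,\sup_{x\in K}e^{-\dA(\xs,x)/h}\,|f(x)|.
\]
\end{proposition}

\begin{proof}
The function $\psi:=(1-h)\,\dA(\xs,\cdot)$ is non-negative and
Lipschitz, with $|\nabla\psi|\le(1-h)n$ almost everywhere. Hence
$w:=e^{-\psi/h}u$ belongs to $H^1$, and $D_{h,V}u=f$ becomes
\begin{equation}\label{fixpoint}
w=D_{h,0}^{-1}(g-Qw),\qquad g:=e^{-\psi/h}f,\qquad
Q:=V-i\valpha\cdot\nabla\psi.
\end{equation}
By \eqref{Clifford},
$Q^*Q=V^2+|\nabla\psi|^2\le1-hn^2\le(1-\delta h/2)^2$. Together with
$\|D_{h,0}^{-1}\|\le1$ this gives
\begin{equation}\label{L2}
\|w\|_2\le\frac2{\delta h}\,\|g\|_2.
\end{equation}

To pass from $L^2$ to $L^\infty$, note that
$D_{h,0}^{-1}=D_{h,0}(1-h^2\Delta)^{-1}$ is the convolution with
$h^{-d}\kappa(\cdot/h)$, where
\[
\kappa:=\int_0^\infty e^{-t}D_{1,0}\phi_t\,dt,\qquad
\phi_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}.
\]
Let $1/q=1-1/(2d)$. By scaling,
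$\|D_{1,0}\phi_t\|_q\le C(t^{-1/4}+t^{-3/4})$, so $\kappa\in L^q$, and
$\|h^{-d}\kappa(\cdot/h)\|_q=h^{-1/2}\|\kappa\|_q$. With
$1/p_j:=(d-j)/(2d)$, Young's inequality and \eqref{fixpoint} thus yield
\[
\|w\|_{p_{j+1}}\le C\,h^{-1/2}\big(\|g\|_{p_j}+\|w\|_{p_j}\big),
\qquad j=0,\ldots,d-1.
\]
In the last step $q$ and $p_{d-1}$ are dual exponents, so $w$ and $u$
are continuous. Starting from \eqref{L2} and using $\supp g\subset K$
we obtain $\|w\|_\infty\le Ch^{-1-d/2}\|g\|_\infty$. Finally,
$w(\xs)=u(\xs)$, and $|g|\le Ce^{-\dA(\xs,\cdot)/h}|f|$ because
$\dA(\xs,\cdot)$ is bounded on $K$.
\end{proof}

\section{Transport equations along geodesic rays}\label{sec-transport}

\subsection{Normal coordinates}

We use the following facts, valid for every complete Riemannian metric
\cite[Proposition~10.32 and Theorem~10.34]{Lee}. The complement
$\Omega$ of the cut locus of $\ys$ is open. It is the diffeomorphic
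image under $\exp_{\ys}$ of an open set $\sW$, star-shaped about $0$,
and $r(\exp_{\ys}v)$ is the $G(\ys)$-length of $v$, for $v\in\sW$. A
point of the cut locus is conjugate to $\ys$ along a minimizing
geodesic or is reached from $\ys$ by two minimizing geodesics.

By Hypothesis~\ref{hyp-geo}, $\Omega$ therefore contains $\xs$, and
with it all of $\gamma$. The function $r^2$ is smooth on $\Omega$. By
the Gau{\ss} lemma, $|\nabla r|=n$ on $\Omega\setminus\{\ys\}$, and the
vector field
\[
X:=\frac1{2n^2}\,\nabla(r^2)\cdot\nabla
\]
equals $v\cdot\nabla_v$ in the coordinates $v=\exp_{\ys}^{-1}(x)$.
(The symbols $\nabla$, $\Delta$, and $\diver$ are always Euclidean.)
We set
\begin{equation}\label{def-rho}
\vr(x):=\frac{(n(x)\,n(\ys))^{\frac{d-2}2}}
{\det\big[\exp_{\ys}'(\exp_{\ys}^{-1}(x))\big]^{1/2}},
\qquad x\in\Omega.
\end{equation}
If $dx=J\,dv$, the determinant in \eqref{def-rho} is $n^dJ/n(\ys)^d$,
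so $n^2J$ is a constant multiple of $\vr^{-2}$. Computing the
divergence in the coordinates $v$ we get
\begin{equation}\label{Laplace-r}
\tfrac12\Delta(r^2)=\diver(n^2X)=J^{-1}\diver_v(n^2J\,v)
=n^2\big(d-2(X\vr)/\vr\big).
\end{equation}

\subsection{The Gaussian ansatz}

Since $[D_{h,0},V]=-ih\,\valpha\cdot\nabla V$, we have
\begin{equation}\label{def-L}
D_{h,V}D_{h,-V}=n^2L,\qquad L:=1+hW-h^2n^{-2}\Delta,
\end{equation}
where $W:=in^{-2}\valpha\cdot\nabla V$. For $t>0$, we put
\[
k(t,x):=(4\pi ht)^{-d/2}\,e^{-\Phi(t,x)/h},\qquad
\Phi(t,x):=t+\frac{r(x)^2}{4t}.
\]
On $(0,\infty)\times\Omega$, the identities $|\nabla r|=n$ and
\eqref{Laplace-r} show that
\[
\partial_t\Phi+\frac{|\nabla\Phi|^2}{n^2}=1,\qquad
\frac{2\nabla\Phi\cdot\nabla}{n^2}=\frac Xt,\qquad
\frac{\Delta\Phi}{n^2}=\frac d{2t}-\frac{X\vr}{t\vr}.
\]
For every smooth matrix-valued function $b(t,x)$, the product rule now
gives
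\begin{equation}\label{conj}
(h\partial_t+L)(kb)=hk\,\big(t^{-1}\cT b-hn^{-2}\Delta b\big),
\end{equation}
where
\[
\cT:=\cE-(X\vr)/\vr+tW,\qquad\cE:=t\partial_t+X.
\]

\subsection{Construction of the amplitudes}

For $x\in\Omega$ and $\sigma\in[0,1]$, let
$x^\sigma:=\exp_{\ys}(\sigma\exp_{\ys}^{-1}(x))$. Then $\cE$
differentiates along the rays $\sigma\mapsto(\sigma t,x^\sigma)$:
\begin{equation}\label{Euler}
(\cE b)(t,x)=\partial_\sigma\,b(\sigma t,x^\sigma)\big|_{\sigma=1}.
\end{equation}
Let $Y(\sigma;t,x)$ solve the linear initial value problem
\begin{equation}\label{def-Y}
\partial_\sigma Y=-t\,W(x^\sigma)\,Y,\qquad Y(0;t,x)=\id.
\end{equation}
It is invertible and smooth in
$(\sigma,t,x)\in[0,1]\times\RR\times\Omega$.

\begin{lemma}\label{le-transport}
Let $a_0(t,x):=\vr(x)\,Y(1;t,x)$. There are matrix-valued functions
$a_\nu\in t^\nu C^\infty(\RR\times\Omega)$, $\nu\ge1$, independent of
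$h$, such that
\begin{equation}\label{transport}
\cT a_0=0,\qquad\cT a_\nu=t\,n^{-2}\Delta a_{\nu-1},\quad\nu\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Rescaling $\sigma$ in \eqref{def-Y} shows that
$Y(1;\sigma t,x^\sigma)=Y(\sigma;t,x)$. By \eqref{Euler},
$\cE+tW$ thus annihilates $Y(1;\cdot,\cdot)$. Consequently,
$\cT a_0=0$ and $\cT(a_0c)=a_0\,\cE c$, for every smooth matrix-valued
$c$. Given $a_{\nu-1}$, we set
\[
f:=a_0^{-1}n^{-2}\Delta a_{\nu-1},\qquad
c(t,x):=t\int_0^1f(\lambda t,x^\lambda)\,d\lambda,\qquad a_\nu:=a_0c.
\]
Then $c(\sigma t,x^\sigma)=t\int_0^\sigma f(\lambda t,x^\lambda)\,
d\lambda$, whence $\cE c=tf$, which is \eqref{transport}. Since
$\Delta$ acts only on $x$, we have $f\in t^{\nu-1}C^\infty$ and so
$a_\nu\in t^\nu C^\infty$.
\end{proof}

\noindent
The phase $\Phi(\cdot,\xs)$ is minimal at $t=\ell/2$. At this point the
leading amplitude is related to the matrix \eqref{def-M0} as follows.

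\begin{lemma}\label{le-spin}
We have
\[
\big(i\valpha\cdot\nabla r(\xs)+\alpha_0-V(\xs)\big)\,a_0(\ell/2,\xs)
=2\vr(\xs)\,M_0.
\]
\end{lemma}

\begin{proof}
We can write $\gamma(s)=\xs^{\sigma(s)}$, where $\sigma(0)=0$,
$\sigma(\tau)=1$, and $\ell\dot\sigma=n|\dot\gamma|=-n^2/V$ by
\eqref{Ham}. Here and below $n$, $V$, and $\nabla V$ are evaluated
along $\gamma$. Comparing \eqref{def-Y} with \eqref{def-U} we see that
$Z(s):=Y(\sigma(s);\ell/2,\xs)$ solves $\dot Z=-BZ$, $Z(0)=\id$. Let
\[
A:=i\valpha\cdot\vo+\alpha_0-V=-2V\Lambda^+(i\vo).
\]
From \eqref{Ham} and \eqref{Clifford} we get
\[
\dot A=i\valpha\cdot\nabla V+\frac{\vo\cdot\nabla V}V=BA+AB.
\]
Hence $\frac d{ds}(AZ)=B\,AZ$, so that
$A(\tau)Z(\tau)=U(\tau)A(0)=2M_0$. This is the assertion, since
$a_0(\ell/2,\xs)=\vr(\xs)Z(\tau)$ and $\nabla r(\xs)=\vo(\tau)$.
Indeed, the last two vectors both have length $n(\xs)$ and the
direction of $\dot\gamma(\tau)$.
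\end{proof}

\section{An approximate fundamental solution for $D_{h,V}$}
\label{sec-parametrix}

\noindent
We localize the ansatz near the compact curve
\[
\Gamma:=\big\{(r(x)/2,x):\,x\in\gamma([0,\tau])\big\}
\subset\RR\times\Omega.
\]
Let $\chi\in C_0^\infty(\RR\times\Omega)$ be equal to $1$ near $\Gamma$
and to $0$ near $(0,\xs)$. For an integer $N\ge d/2$, we set
\[
b:=\chi\sum_{\nu=0}^Nh^\nu a_\nu,\qquad
E:=\frac1h\int_0^\infty(kb)(t,\cdot)\,dt,\qquad F_N:=D_{h,-V}E.
\]
Since $r(x)^2\ge\delta|x-\ys|^2$, the norms $\|k(t,\cdot)\|_1$ are
bounded uniformly in $t$. Moreover, for $x$ away from $\ys$, all
derivatives of $kb$ tend to zero as $t\searrow0$. Thus $E$ is
integrable, compactly supported, and smooth on $\RR^d\setminus\{\ys\}$.

\begin{lemma}\label{le-error}
In the sense of distributions, $D_{h,V}F_N=\delta_{\ys}\id+R$, where
$R$ is a bounded function, supported in a compact set independent of
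$h$, and
\begin{equation}\label{est-R}
e^{-\dA(\xs,x)/h}\,|R(x)|\le C\,h^{N-1-d/2}\,e^{-\ell/h},
\qquad x\in\RR^d.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, let $S:=(h\partial_t+L)(kb)$, and put
$R:=h^{-1}n^2\int_0^\infty S\,dt$. By \eqref{conj} and
\eqref{transport},
\[
S=k\,\big(-h^{N+2}\chi\,n^{-2}\Delta a_N+S'\big),
\]
where $S'$ collects the terms containing a derivative of $\chi$. The
first term in the parentheses is $\bigO((ht)^N)$ by
Lemma~\ref{le-transport}. The second is $\bigO(1/t)$ and vanishes
outside the compact set $\Sigma:=\supp(d\chi)\cap\{t\ge0\}$, which is
disjoint from $\Gamma$.

The key observation is that
$\Phi(t,x)+\dA(\xs,x)=\ell+\mu(t,x)/t$, where
\[
\mu(t,x):=\big(t-r(x)/2\big)^2+t\,\big(r(x)+\dA(\xs,x)-\ell\big).
\]
On $[0,\infty)\times\RR^d$ both summands are continuous and
non-negative, and $\mu$ vanishes only on $\Gamma$. In fact,
$\mu(t,x)=0$ forces $t=r(x)/2$ and $r(x)+\dA(\xs,x)=\ell$ (for $t=0$,
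because then $x=\ys$). So $x$ lies on a minimizing geodesic from $\ys$
to $\xs$, which must be $\gamma$. It follows that $\mu\ge c_0>0$ on
$\Sigma$. Therefore,
\begin{align*}
e^{-\dA(\xs,x)/h}\,|S(t,x)|
&\le C\,(ht)^{-d/2}e^{-\ell/h}\big((ht)^N+t^{-1}e^{-c_0/(ht)}\big)\\
&\le C\,(ht)^{N-d/2}e^{-\ell/h}.
\end{align*}
As $S$ vanishes outside $\supp\chi$, the statements on $R$ follow.

Next, we fix $h$ and integrate the definition of $S$ over $t\ge\ve>0$.
By \eqref{def-L},
\[
D_{h,V}D_{h,-V}\,\frac1h\int_\ve^\infty kb\,dt
=n^2(kb)(\ve,\cdot)+\frac{n^2}h\int_\ve^\infty S\,dt.
\]
As $\ve\searrow0$, both integrals converge in $L^1(\RR^d)$, so it
remains to see that $n^2(kb)(\ve,\cdot)\to\delta_{\ys}\id$. Under the
substitution $x=\ys+(h\ve)^{1/2}z$, the quotient $r(x)^2/(h\ve)$ is at
least $\delta|z|^2$ and tends to $n(\ys)^2|z|^2$. By dominated
convergence, $\int k(\ve,x)\,\varphi(x)\,dx\to n(\ys)^{-d}\varphi(\ys)$,
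for every bounded continuous $\varphi$. Since
$b(\ve,\cdot)\to b(0,\cdot)$ uniformly and
$b(0,\ys)=\vr(\ys)\id=n(\ys)^{d-2}\id$, the claim follows.
\end{proof}

\begin{proposition}\label{prop-kernel}
For every integer $N\ge d/2$,
\[
D_{h,V}^{-1}(\xs,\ys)=F_N(\xs)+\bigO\big(h^{N-d-2}\,e^{-\ell/h}\big).
\]
\end{proposition}

\begin{proof}
Let $f\in C_0^\infty(\RR^d\setminus\{\ys\},\CC^{d_*})$. By elliptic
regularity $u:=D_{h,V}^{-1}f$ is smooth, so it can be paired with the
compactly supported distributions in Lemma~\ref{le-error}. Using
self-adjointness we obtain
\[
\int F_N^*f\,dx=u(\ys)+\int R^*u\,dx
=\int\big(D_{h,V}^{-1}(\cdot,\ys)+D_{h,V}^{-1}R\big)^*f\,dx.
\]
Hence $F_N=D_{h,V}^{-1}(\cdot,\ys)+D_{h,V}^{-1}R$ on
$\RR^d\setminus\{\ys\}$, where all three terms are continuous. We
evaluate at $\xs$ and bound the last term by
Proposition~\ref{prop-Agmon} and \eqref{est-R}.
\end{proof}

\section{Calculation of the expansion}\label{sec-asymp}

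\noindent
We recall Laplace's method \cite[Chapter~3]{Olver}. Let $\phi$ be a
smooth real function on an open interval $I$ which attains its minimum
at exactly one point $t_0$, with $\phi''(t_0)>0$. Then, for
$\beta\in C_0^\infty(I)$, there is an asymptotic expansion
\begin{equation}\label{Laplace}
\int_Ie^{-\phi/h}\beta\,dt\sim
e^{-\phi(t_0)/h}\Big(\frac{2\pi h}{\phi''(t_0)}\Big)^{1/2}
\Big(\beta(t_0)+\sum_{j\ge1}h^j\beta_j\Big),\qquad h\searrow0,
\end{equation}
where each $\beta_j$ depends only on the derivatives of $\phi$ and
$\beta$ at $t_0$.

\begin{proposition}\label{prop-Laplace}
Let $M_0$ be given by \eqref{def-M0}. There are matrices
$M_1,M_2,\ldots$, independent of $h$ and $N$, such that, for
$1\le m\le N$,
\[
F_N(\xs)=\frac{\vr(\xs)\,e^{-\ell/h}}{h^d\,(2\pi\ell/h)^{\frac{d-1}2}}
\Big(\sum_{j=0}^{m-1}h^jM_j+\bigO(h^m)\Big).
\]
\end{proposition}

\begin{proof}
Differentiation under the integral sign gives
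\begin{align*}
F_N(\xs)&=\frac1h\int_0^\infty(4\pi ht)^{-d/2}\,
e^{-(t+\ell^2/4t)/h}\,\beta(t;h)\,dt,\\
\beta(t;h)&:=\Big[\Big(\frac{i\ell}{2t}\,\valpha\cdot\nabla r
+\alpha_0-V\Big)b-ih\,\valpha\cdot\nabla b\Big](t,\xs).
\end{align*}
Here $\beta$ is a polynomial in $h$ with coefficients in
$C_0^\infty((0,\infty))$. The phase $t+\ell^2/4t$ attains its minimum
$\ell$ only at $t_0=\ell/2$, where its second derivative is $4/\ell$.
We apply \eqref{Laplace} to each coefficient. The common prefactor is
\[
\frac1h\,(2\pi h\ell)^{-d/2}\Big(\frac{\pi h\ell}2\Big)^{1/2}e^{-\ell/h}
=\frac{e^{-\ell/h}}{2h^d\,(2\pi\ell/h)^{\frac{d-1}2}}.
\]
It multiplies an asymptotic series in non-negative integer powers of
$h$. Since $\chi=1$ near $(\ell/2,\xs)$, the coefficient of $h^j$ with
$j\le N$ involves only $a_0,\ldots,a_j$ and does not depend on $N$. We
denote it by $2\vr(\xs)M_j$. For $j=0$ it equals $\beta(\ell/2;0)$, so
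this notation agrees with \eqref{def-M0} by Lemma~\ref{le-spin}.
\end{proof}

\noindent
By \eqref{def-rho}, the scalar factor in Proposition~\ref{prop-Laplace}
is the one in \eqref{asymp}. It is a constant multiple of
$h^{-(d+1)/2}e^{-\ell/h}$. Relative to it, the error in
Proposition~\ref{prop-kernel} is $\bigO(h^{N-(d+3)/2})$, which is
$\bigO(h^m)$ for $N=m+d+1$. This completes the proof of
Theorem~\ref{mainthm}.

\end{document}
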